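# Diverging Avalanches in Typical Metastable States of Electron Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that adding one electron to a metastable state of the three-dimensional Efros model triggers an avalanche of at least $cL/\ln L$ hops, with probability exponentially close to one in the linear size $L$. The state is drawn from the quenched Edwards measure at any nonzero effective temperature. The bound holds at every disorder strength, for every injection site, and for any particle-conserving dynamics, including multi-electron transitions. Adding $q$ electrons rearranges at least $cq^{2/3}L/\ln L$ sites. At finite localization length, displacing an electron by $r$ triggers at least $cr/\ln L$ hops. The mechanism is charge quantization and needs no pseudogap. We discuss the relation to states prepared by a rapid quench, which the proof does not cover.

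---

Localized electrons with an unscreened Coulomb interaction have a large number of metastable states. Stability against single hops depletes the single-particle density of states near the chemical potential, forming the Coulomb gap [1]. A similar pseudogap in the Sherrington-Kirkpatrick (SK) spin glass is accompanied by avalanches whose mean size diverges with the system size [2].

Müller and Wyart explained this connection by a general argument [3]. In an electron glass it requires that particles be exchanged with a reservoir throughout the bulk. When particles are conserved, the relevant excitations are short electron-hole pairs, or dipoles. These are depleted at most logarithmically [4], and the argument gives no power-law divergence.

Goethe and Palassini nevertheless observed large avalanches under particle-conserving dynamics [5]. In their three-dimensional simulations, displacing an electron produces a power-law distribution of the number of hops $S$, with exponent near $3/2$ and a cutoff proportional to $L$. Injecting an electron gives $\langle S\rangle\sim L^{3/2}$ according to a branching model that fits their data. The model assumes independent hops. Its first generation, of order $L$ dipoles, is estimated by assuming uncorrelated pairs with a finite density of states, as in the polaron picture of Ref. [4]. Related simulations are reported in Refs. [6,7], and the pairs destabilized by injection in two dimensions are estimated in Ref. [8].

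To our knowledge, no divergence of $S$ has been derived without such assumptions. There are two obstacles. Soft dipoles must be shown to exist in the correlated state. One must also exclude that a few hops restabilize all the other pairs. In this paper we overcome both for the Edwards ensembles of metastable states.

We consider the Efros Hamiltonian [9] on a periodic cubic lattice of $N=L^3$ sites, with $L$ even:
$$
\mathcal H=\frac12\sum_{i\ne j}(n_i-K)G(i-j)(n_j-K)+\sum_i\varphi_i n_i . \tag{1}
$$
Here $n_i\in\{0,1\}$, and $G$ is the Ewald sum of $1/r$ in lattice units. The $\varphi_i$ are independent centered Gaussians of standard deviation $W>0$. Initially $K=1/2$ and there are $N/2$ electrons. A hop from an occupied site $i$ to an empty site $j$ costs
$$
\omega_{ij}=\varepsilon_j-\varepsilon_i-G(i-j),\qquad \varepsilon_i=\varphi_i+\sum_{j\ne i}G(i-j)(n_j-K). \tag{2}
$$
The pair is unstable if $\omega_{ij}<0$. Let $\mathcal M(\varphi)$ be the set of half-filled configurations with no unstable pair. We first draw $\varphi$, and then draw $n\in\mathcal M(\varphi)$ with probability
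$$
\mathbb P(n|\varphi)=\frac{w(n,\varphi)}{\sum_{n'\in\mathcal M(\varphi)}w(n',\varphi)},\qquad w=e^{-\beta\mathcal H},\quad 0\le\beta<\infty . \tag{3}
$$
This is the Edwards measure [10], normalized sample by sample. It is uniform for $\beta=0$ and favors deep states for large $\beta$. Our results hold more generally for any positive weight such that $\ln w$ is $\beta$-Lipschitz in each $\varphi_i$.

Throughout, $c$ and $C$ are positive constants depending only on $W$, and $L\ge L_0(W)$. For a second configuration $n'$ we write $D=n'-n$, and $|D|$ for the number of sites that change.

**Theorem 1 (injection).** *Let $q$ be an integer with $1\le|q|\le N/2$, and set $\Lambda=e^{-\beta}|q|^{2/3}L$. With probability at least $1-e^{-c\Lambda}$, every configuration $n'$ with $N/2+q$ electrons and $|D|\le c\Lambda/\ln L$ contains more than $c\Lambda$ disjoint unstable nearest-neighbor pairs.*

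After $q$ injections and $S$ hops we have $|D|\le|q|+2S$. For a single electron, the theorem therefore gives
$$
\mathbb P\left(2S+1>\frac{c\,e^{-\beta}L}{\ln L}\right)\ge1-\exp\left(-c\,e^{-\beta}L\right). \tag{4}
$$
Since all $n'$ are controlled at once, the electron may be injected anywhere, including the softest empty site. The hops may have any length and occur in any order. Several electrons may move together, with $S$ counting each of them. We only require that the avalanche does not stop while a nearest-neighbor pair is unstable.

For neutral rearrangements, let $\Pi_\nu$ be the distance from $\sum_iD_i\,i_\nu$ to the nearest multiple of $L$. This is the change of dipole moment along the axis $\nu$.

**Theorem 2 (displacement).**

*(a) With probability at least $1-1/L$, every half-filled $n'$ with $\max_\nu\Pi_\nu>Ce^\beta|D|\ln L$ contains an unstable nearest-neighbor pair.*

*(b) Displace any electron by $r\le L/2$ along some axis. Let unstable pairs then relax at rates $e^{-2r_{ij}/\xi}$ with $\xi<\infty$, or shortest first if $\xi=0$. With probability at least $1-1/L$,*
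$$
S+1\ge\frac{c\,r}{(e^\beta+\xi)\ln L}. \tag{5}
$$

*(c) Fix neighboring sites $i,j$. The probability that the hop $i\to j$ is available and destabilizes at most $ce^{-\beta}\ln L$ pairs is at most $L^{-ce^{-\beta}}$.*

The proofs are in the Supplemental Material and have three ingredients.

First, a finite pattern of site energies acts as a Faraday cage. It pins the potential at its center in every metastable state, whatever that state does elsewhere. This follows from a maximum principle, in the tradition of Lieb's argument for classical jellium [11].

Second, we place a square of four sites in the cage. It holds two electrons on either diagonal, like the chessboard clusters of Ref. [12]. Tilting its site energies brings one hop to threshold and creates no new metastable state anywhere in the sample. The denominator of Eq. (3) is thus under control, and a state with a soft hop cannot be much less likely than the same state without it. Local modifications of this kind are familiar in percolation [13]. Each diagonal has hops in opposite directions, so the square responds to a field of either sign.

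Third, the field of an integer charge cannot be screened. Consider a cube containing half a unit of the added background charge. Its net charge is a half-integer however the electrons move, so the flux through its surface is at least $2\pi$. The integral of the field strength over the sample is then at least of order $|q|^{2/3}L$. Similar bounds are known for quantized defects [14]. The probability that a given rearrangement spares all the squares is exponentially small in this integral. There are too few small rearrangements to compensate.

Equation (4) goes beyond the findings of Ref. [5] in several respects. It is a proof, it holds at every $W$, and it covers all but exponentially rare avalanches. It also shows that multi-electron transitions during the avalanche cannot remove the divergence, and that injection avalanches diverge even if only nearest-neighbor hops are allowed.

The result has limits. The states of Ref. [5] are prepared by a rapid quench, and we have not shown that their distribution has the form (3). In the SK model the two preparations are known to differ [15]. Our lower bound is compatible with $\langle S\rangle\sim L^{3/2}$, but does not establish that exponent or a power law for displacement avalanches. The cages are rare, so $c$ is extremely small and the bounds are asymptotic. The ground state ($\beta=\infty$) and two dimensions are not covered.

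To conclude, charge quantization forces diverging avalanches in typical metastable states of the electron glass, under any particle-conserving dynamics. By Theorem 2(c), a typical short hop in these states destabilizes an unbounded number of pairs. This suggests, but does not prove, that the branching ratio near one measured in Ref. [5] is a result of dynamical selection.

---

# Supplemental material: Diverging Avalanches in Typical Metastable States of Electron Glasses

## A. Notation

The kernel satisfies $-\nabla^2G=4\pi(\delta_0-1/N)$. In the fundamental cell, $G(x)=1/|x|+g(x)$ with $|\nabla^kg|\le CL^{-1-k}$ for $0\le k\le3$.

Neither the value of $K$ nor a constant added to $G$ affects $\omega_{ij}$. We therefore keep $K=1/2$ and take $G>0$. For $n\in\mathcal M(\varphi)$, let $\mu$ be the largest occupied $\varepsilon_i$. Then
$$
\varepsilon_i\le\mu\ \text{ if }n_i=1,\qquad\varepsilon_i\ge\mu\ \text{ if }n_i=0. \tag{S1}
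$$

Let $n^*$ be the checkerboard occupying the even sites, and set $\rho=n-n^*$, so that $\sum_i\rho_i=0$. Write
$$
\varepsilon_i=\psi_i+v_i,\qquad v_i=\sum_{j\ne i}G(i-j)\rho_j .
$$
The difference $\psi_i-\varphi_i$ is the Madelung potential of $n^*$, which is bounded uniformly in $L$. The $\psi_i$ are thus independent Gaussians of variance $W^2$ with bounded means. We fix $\delta=1/100$.

## B. Screening inside a cage

Let $s$ be a large odd integer, $R=s^4$, $\alpha=s^{-4}$ and $B>0$. To a site $a$ we attach the plaquette
$$
\square_a=\{a,\ a+e_1,\ a+e_1+e_2,\ a+e_2\}
$$
and the probe lattice $a+\frac{s-1}2e_1+s\mathbb Z^3$. The points of this lattice alternate in parity and lie at distance at least $s/3$ from $\square_a$. We call $a$ *caged* if three conditions hold.

1. Every point of the probe lattice with $|i-a|\le R$ (a *probe*) has $|\psi_i|\le1/s$.
2. Every other site with $|i-a|\le R$ and $i\notin\square_a$ (a *deep site*) has $(1-2n_i^*)\psi_i\in[B,B+1]$.
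3. Every site with $|i-a|>R$ (an *outer site*) has $|\psi_i|\le\alpha|i-a|^2$.

No condition is imposed on $\square_a$.

**Lemma 1.** *There are absolute constants $s$ and $B$ with the following property. If $a$ is caged, then in every $n\in\mathcal M(\varphi)$ the deep sites have $n_i=n_i^*$ and $|\varepsilon_i-\mu|\ge2$, and*
$$
\Big|\sum_{j\notin\square_a}G(i-j)\rho_j-\mu\Big|\le\delta/2\qquad\text{for }i\in\square_a. \tag{S2}
$$

*Proof.* Take $a=0$ and extend everything periodically to $\mathbb R^3$. In this proof $C$ is an absolute constant, independent of $s$ and $B$. We prove upper bounds on the potential. The lower bounds follow by exchanging electrons with holes and even with odd sites.

Fix a smooth, radially decreasing probability density $\chi$ supported in the unit ball. For $1\le b\ll L$, put $\chi_b(x)=b^{-3}\chi(x/b)$. By Newton's theorem there is a constant shift $G_b$ of $G*\chi_b$ that equals $G$ at torus distance at least $b$ from the origin, and is at most $C/b$ in modulus elsewhere. Define
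$$
V(x)=\sum_j\rho_jG_b(x-j)-\mu,\qquad\sigma(x)=\sum_j\rho_j\chi_b(x-j).
$$
Neutrality gives $-\nabla^2V=4\pi\sigma$. Also,
$$
|v_i-\mu-V(i)|\le\frac Cb+C\sum_{0<|j-i|<b}\frac{|\rho_j|}{|i-j|}\le Cb^2. \tag{S3}
$$

Let $V_*$ be the maximum of $V(x)-2\alpha|x|^2$ on $\mathbb R^3$, attained at $x_*$. The function $u=V_*+2\alpha|x|^2-V$ is nonnegative, vanishes at $x_*$, and has Laplacian $4\pi\sigma+12\alpha$. Hence
$$
\sigma(x_*)>-\alpha. \tag{S4}
$$
Let $\sigma_*\le C$ be the maximum of $|\sigma|$ on the ball of radius $2b$ about $x_*$. On this ball, $u$ differs by at most $C(\sigma_*+\alpha)b^2$ from the nonnegative harmonic function with the same boundary values. Harnack's inequality then gives
$$
V(x)\ge V_*+2\alpha|x|^2-C(\sigma_*+\alpha)b^2\qquad\text{for }|x-x_*|\le b. \tag{S5}
$$
We apply these facts at two scales, with $C_1$ a large absolute constant.

*First scale: $b=C_1R$.* Suppose no outer site within $b$ of $x_*$ is occupied. The even sites have density $1/2$, so a Riemann sum gives
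$$
\sigma(x_*)\le C(R/b)^3-\tfrac14\le-\tfrac18 ,
$$
which contradicts Eq. (S4). Some outer site $j$ within $b$ of $x_*$ is therefore occupied. By Eq. (S1), it has $v_j-\mu\le-\psi_j\le\alpha|j|^2$.

Equations (S3) and (S5) now yield $V_*\le CR^2$. Together with the corresponding lower bound, this gives $|v_i-\mu|\le CR^2$ for all $|i|\le R$. Choosing $B=CR^2+2$ proves the statement about deep sites. In particular, $\rho=0$ on them.

*Second scale: $b=C_1s$.* Suppose no probe or outer site within $b$ of $x_*$ is occupied. Then $\rho\le0$ in that ball, except possibly on the plaquette. Moreover, $\rho=-1$ on the even points of the probe lattice attached to the nearest periodic image of the cage. These points have density $1/(2s^3)$, so
$$
\sigma(x_*)\le\frac{4\chi(0)}{b^3}-\frac1{4s^3}\le-\frac1{8s^3}.
$$
This again contradicts Eq. (S4). There is thus an occupied site $j$ within $b$ of $x_*$ with
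$$
v_j-\mu\le1/s+\alpha|j|^2 .
$$

If $|x_*|\le R-3b$, only probes and the plaquette carry charge within $3b$ of $x_*$. Then $\sigma_*\le C/s^3$, and the error in Eq. (S3) at $j$ is at most $C/s$. Equation (S5) gives $V_*\le C/s$.

If $|x_*|>R-3b$, then $|j|\ge R/2$. Equations (S3) and (S5) give $V_*\le Cs^2-\alpha R^2/4$, which is negative for large $s$.

In both cases $V(i)\le C/s$ on the plaquette. There, $V(i)$ differs by at most $C/s$ from the expression inside the modulus in Eq. (S2), since the only other charges within distance $b$ are on probes. Taking $s$ large completes the proof. ∎

## C. Bistable plaquettes

Set $\varepsilon_0=1+\frac1{2\sqrt2}\approx1.354$ and $\kappa=1-\frac1{\sqrt2}\approx0.293$. On $\square_a$ we use the shifted energies
$$
t_i=\psi_i+\varepsilon_0-\sum_{j\in\square_a\setminus i}\frac{n_j^*}{|i-j|}.
$$
If $a$ is caged, Lemma 1 shows that every metastable state satisfies
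$$
\varepsilon_i-\mu=t_i-\varepsilon_0+\sum_{j\in\square_a\setminus i}\frac{n_j}{|i-j|}+\zeta_i,\qquad|\zeta_i|\le\delta. \tag{S6}
$$
We call the plaquette *balanced* if $\sum_{i\in\square_a}|t_i|\le2/5$, and *central* if all four $|t_i|\le\delta$. A site $a$ is *armed* if it is caged and its plaquette is central.

**Lemma 2.** *Let $T$ be a set of caged sites, at mutual distance more than $4R$, with balanced plaquettes. Let $n\in\mathcal M(\varphi)$.*

*(a) On each of these plaquettes, $n$ occupies exactly one diagonal. The four internal hops cost*
$$
\omega_{ij}=\kappa+t_j-t_i+e_{ij}(n),\qquad|e_{ij}(n)|\le3\delta, \tag{S7}
$$
*where $e_{ij}$ does not depend on $\varphi$.*

*(b) Change the energies on these plaquettes to any other balanced values. The sites of $T$ remain caged, and $n$ remains stable against all hops that are not internal to one of these plaquettes.*

*Proof.* (a) With zero or one electron on the plaquette, some empty site has $\varepsilon_i-\mu\le-0.646+0.4+\delta<0$ by Eq. (S6). With three or four electrons, some occupied site has $\varepsilon_i-\mu\ge0.646-0.4-\delta>0$. Both contradict Eq. (S1).

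If two electrons occupy an edge, consider their two nearest-neighbor hops to the opposite edge. The costs sum to at most $-2\kappa+2/5+6\delta<0$, so one of these hops is unstable.

Only the diagonals remain. Equation (S7) follows from Eqs. (2) and (S6), with $e_{ij}=\zeta_j-\zeta_i-g(i-j)$. The chemical potential cancels in this expression.

(b) Balanced values of $\psi_i$ are bounded by an absolute constant smaller than $\alpha R^2$. Condition 3 is therefore preserved for the other cages.

Keep $\mu$ at its original value. By Eq. (S6), the plaquette sites stay on the correct side of $\mu$ by more than $1/5$. All other $\varepsilon_i$ are unchanged, so Eq. (S1) still holds everywhere.

Consider a pair with exactly one site in $\square_a$. If the other site is a deep site of this cage, the energy difference is at least $2>G$. Otherwise the two sites are at distance at least $s/3$, where $G<1/5$. The pair is stable in both cases. Pairs that avoid all the plaquettes are unaffected. ∎

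On a central plaquette, all the costs in Eq. (S7) are at least $\kappa-5\delta>0$. Lemma 2 thus gives the following inclusion. Suppose all sites of $T$ are armed for $\varphi$, and $\varphi'$ differs from $\varphi$ only on their plaquettes, where it is balanced. Then
$$
\mathcal M(\varphi')\subseteq\mathcal M(\varphi). \tag{S8}
$$

Now fix such a $\varphi$, a state $n\in\mathcal M(\varphi)$, an internal hop $i\to j$, and $0<y\le\delta$. Define the *strip* of this hop by
$$
|t_i-\kappa/2|\le\delta,\qquad0\le\kappa+t_j-t_i+e_{ij}(n)<y,
$$
together with $|t_k|\le\delta$ on the two remaining sites.

In the strip $|t_j+\kappa/2|\le5\delta$. The plaquette is balanced, since $\kappa+8\delta<2/5$. The other three internal hops cost at least $\kappa/2-9\delta>0$. Consequently $n$ stays metastable when any number of the plaquettes are moved into strips. A strip is a bounded region of volume $8\delta^3y$, so its Gaussian probability is at least $cy$.

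## D. Probability that a rearrangement is stable

### D.1. Statement

Let $A>4R$ be an integer, to be fixed in D.3. Choose as *anchors* the sites
$$
a\in\{0,A,\dots,(\lfloor L/A\rfloor-1)A\}^3 .
$$
Partition the torus into boxes $Q_a\ni a$ with sides between $A$ and $2A$.

Fix a deterministic $D\in\{0,\pm1\}^N$ and let $h(x)=\sum_iD_iG(x-i)$. At lattice points we omit the singular term. Put
$$
f_a=h(a+e_1)-h(a),\qquad f'_a=h(a+e_1+e_2)-h(a+e_2).
$$
If $f_af_a'>0$ and $D=0$ on $\square_a$, set $y_a=\min(\delta,|f_a|,|f'_a|)$. Otherwise set $y_a=0$. Define
$$
Y_1(D)=\sum_ay_a .
$$
Cyclic permutation of the axes defines $Y_2$ and $Y_3$, and everything below applies to them as well.

Passing from $n$ to $n+D$ changes $\omega_{ij}$ by $h(j)-h(i)$, provided $D_i=D_j=0$. Either diagonal has one hop along $+e_1$ and one along $-e_1$. When $y_a>0$, the cost of one of these two hops is lowered by at least $y_a$. We call it the *selected hop*.

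Let $U$ be the set of anchors whose plaquette has $D=0$ and contains a nearest-neighbor pair that is unstable in $n+D$. We say that $n+D$ is *admissible* if its entries are all 0 or 1.

**Lemma 3.** *For every $D$ and every $k\ge0$,*
$$
\mathbb P(n+D\text{ is admissible and }|U|\le k)\le2^{k/2}\exp\left[-ce^{-\beta}Y_1(D)\right]. \tag{S9}
$$

### D.2. Moving plaquettes to threshold

Let $z=2^{-|U|}$ if $n+D$ is admissible, and $z=0$ otherwise. Let $T$ be any set of anchors with $y_a>0$. We claim that
$$
\langle z\,1_{T\subseteq U}\rangle\ge\Big(\prod_{a\in T}\theta y_a\Big)\langle z\,1_{T\text{ armed}}\rangle,\qquad\theta=ce^{-\beta}\le1, \tag{S10}
$$
where the brackets average over both $\varphi$ and $n$.

Fix $n$ and the disorder outside the plaquettes of $T$. Let $\varphi$ be any completion that contributes to the right side. Let $\varphi'$ be any completion that puts each plaquette of $T$ in the strip of its selected hop, with width $y_a$. These strips depend only on $n$ and $D$.

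By Section C, $n\in\mathcal M(\varphi')\subseteq\mathcal M(\varphi)$. Since $\sum_i|\varphi_i'-\varphi_i|\le|T|/2$, every weight in Eq. (3) changes by a factor between $e^{-\beta|T|/2}$ and $e^{\beta|T|/2}$. Therefore
$$
\mathbb P(n|\varphi')\ge e^{-\beta|T|}\,\mathbb P(n|\varphi).
$$

At $\varphi'$, each selected hop is unstable in $n+D$. The internal hops of all other plaquettes keep their costs. Thus
$$
T\subseteq U(n,\varphi')\subseteq U(n,\varphi)\cup T,
$$
and $z$ decreases by at most a factor $2^{|T|}$.

These inequalities hold for every such pair $\varphi,\varphi'$. Integrate $\varphi'$ over the strips, whose probability is at least $\prod_{a\in T}cy_a$. Bound the integral over $\varphi$ by the supremum of its integrand. Summing over $n$ and integrating over the remaining disorder proves Eq. (S10).

Now sum Eq. (S10) over $T$. Since $U$ has $2^{|U|}$ subsets, the left side sums to at most one. Hence
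$$
\Big\langle z\prod_{a\text{ armed}}(1+\theta y_a)\Big\rangle\le1.
$$
Set $\lambda_a=\theta y_a/2$. The Cauchy-Schwarz inequality and the bound $1+x\ge e^{x/2}$ on $[0,1]$ give
$$
\langle z^{1/2}\rangle^2\le\Big\langle\exp\Big(-\sum_{a\text{ armed}}\lambda_a\Big)\Big\rangle. \tag{S11}
$$
The right side involves only the Gaussian disorder.

### D.3. Abundance of armed plaquettes

Let $I_a$ be the indicator that the arming conditions hold at all sites with $|i-a|<A/2$. The $I_a$ are independent. Their means are at least some $p=p(W)>0$ independent of $A$ and $L$, because the probabilities of violating condition 3 are summable.

Define
$$
X_i=\sum_{a:\,|i-a|\ge A/2}\lambda_a\,1\{|\psi_i|>\alpha|i-a|^2\}.
$$
Then
$$
\sum_{a\text{ armed}}\lambda_a\ge\sum_a\lambda_aI_a-\sum_iX_i. \tag{S12}
$$

Since $0\le\lambda_a\le1$, independence gives
$$
\big\langle e^{-2\sum_a\lambda_aI_a}\big\rangle\le e^{-(p/2)\sum_a\lambda_a}.
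$$
The $X_i$ are independent of one another and obey $X_i\le C(1+|\psi_i|)^{3/2}$, with $C$ independent of $A$. Using $e^{2X}\le1+2Xe^{2X}$, we obtain
$$
\big\langle e^{2\sum_iX_i}\big\rangle\le e^{\tau_A\sum_a\lambda_a},
$$
where
$$
\tau_A=2\sum_{x\in\mathbb Z^3,\,|x|\ge A/2}\ \sup_{i,L}\Big\langle e^{2C(1+|\psi_i|)^{3/2}}\,1\{|\psi_i|>\alpha|x|^2\}\Big\rangle .
$$
Gaussian tails make this series converge, so $\tau_A\to0$ as $A\to\infty$. Fix $A$ with $\tau_A\le p/4$.

By Eq. (S12) and Cauchy-Schwarz, the right side of Eq. (S11) is at most $\exp(-\frac p8\sum_a\lambda_a)$. Thus $\langle z^{1/2}\rangle\le\exp(-ce^{-\beta}Y_1)$, and Markov's inequality proves Lemma 3. ∎

## E. Consequences of Gauss's law

**Lemma 4.** *Let $q=\sum_iD_i$. Then*
$$
\max_\nu Y_\nu\ge c|q|^{2/3}L-C|D|\ln L\qquad\text{if }1\le|q|\le N/2, \tag{S13}
$$
$$
Y_\nu\ge c\,\Pi_\nu-C|D|\ln L\qquad\text{if }q=0. \tag{S14}
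$$

*Proof.* The gradient of $G$ is locally integrable, and $|\nabla\nabla G(x)|\le C|x|^{-3}$. Therefore
$$
\int_{Q_a}|\partial_1h-f_a|\,dx+|f_a'-f_a|\le C\sum_i\frac{|D_i|}{(1+|a-i|)^3}.
$$
The sum of the right side over $a$ is at most $C|D|\ln L$.

Except on the at most $|D|$ plaquettes that meet the support of $D$, we have $y_a\ge\min(\delta,|f_a|)-|f_a'-f_a|$. Hence
$$
\sum_a\min(\delta,|f_a|)\le Y_1+C|D|\ln L .
$$

Let $F$ be a square of side $\ell\in[1,L]$ normal to $e_1$, translated uniformly at random on the torus. For every position of $F$,
$$
\min\Big(1,\int_F|\partial_1h|\Big)\le\sum_a\int_{F\cap Q_a}|\partial_1h-f_a|+\sum_{a:\,F\cap Q_a\ne\emptyset}\min(1,4A^2|f_a|).
$$
The square meets a given box with probability at most $C\ell^2/N$. Denoting the average over translations by a bar, we get
$$
\overline{\min\Big(1,\int_F|\partial_1h|\Big)}\le\frac{C\ell^2}N\,(Y_1+|D|\ln L). \tag{S15}
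$$
The same holds for the other two axes.

For $q\ne0$, take a cube of side $\ell=(N/2|q|)^{1/3}$. In almost every position, the flux of $-\nabla h$ out of the cube equals $4\pi$ times an integer minus $4\pi q\ell^3/N$. The last term is $\pm2\pi$, so the flux has modulus at least $2\pi$. On at least one of the six faces, the modulus of the normal derivative then integrates to more than one. Summing Eq. (S15) over the faces proves Eq. (S13), since $N/\ell^2=(2|q|)^{2/3}L$.

For $q=0$, take $\ell=L$ and coordinates in $[0,L)$. Let $\Phi(t)$ be the integral of $\partial_1h$ over the plane $x_1=t$. It has zero mean in $t$, and it jumps by $-4\pi D_i$ as the plane crosses site $i$. Thus
$$
\Phi(t)=-4\pi\Big(\sum_{i:\,i_1<t}D_i+\frac1L\sum_iD_i\,i_1\Big).
$$
The first sum is an integer, so $|\Phi(t)|\ge4\pi\Pi_1/L$. The left side of Eq. (S15) is then at least $\Pi_1/L$, which proves Eq. (S14). ∎

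## F. Proofs of the theorems

The number of vectors $D$ with $|D|\le m$ is at most $(2N+1)^m\le L^{4m}$.

**Theorem 1.** Let $m=c_1\Lambda/\ln L$, with $c_1$ small. By Eq. (S13), every $D$ of total charge $q$ with $|D|\le m$ has $e^{-\beta}Y_\nu\ge c\Lambda$ for some axis $\nu$.

Apply Lemma 3 along that axis with $k=c_1\Lambda$, and sum over $D$. The probability that some admissible $n+D$ has at most $c_1\Lambda$ disjoint unstable nearest-neighbor pairs is bounded by
$$
\exp\left[\left(4c_1+\tfrac12c_1\ln2-c_2\right)\Lambda\right],
$$
where $c_2>0$ does not depend on $c_1$. Choosing $c_1$ small proves the theorem. ∎

**Theorem 2(a).** Let $D$ be neutral, with $|D|=m\ge2$ and $\Pi_\nu>Ce^\beta m\ln L$ for some $\nu$. For $C$ large, Eq. (S14) and Lemma 3 with $k=0$ show that $n+D$ is admissible with $U=\emptyset$ with probability at most $L^{-6m}$. The sum over all such $D$ is at most $\sum_{m\ge2}L^{-2m}\le L^{-3}$. ∎

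**Theorem 2(b).** Put $\ell_0=1+5\xi\ln L$. While a nearest-neighbor pair is unstable, the next hop is longer than $\ell_0$ with probability at most $N^2e^{-10\ln L}=L^{-4}$. For $\xi=0$ this probability is zero. Except with probability $2L^{-3}$, part (a) holds and none of the first $L$ hops is such a long hop.

On this event, consider the state after $t$ hops, where $t+1\le cr/[(e^\beta+\xi)\ln L]$ and $c$ is small. If these hops all have length at most $\ell_0$, then along the axis of the displacement
$$
\Pi_\nu\ge r-t\ell_0\ge r/2>Ce^\beta(2t+2)\ln L\ge Ce^\beta|D|\ln L .
$$
By part (a), a nearest-neighbor pair is unstable. The avalanche therefore continues, and its next hop again has length at most $\ell_0$. Induction on $t$ gives Eq. (5).

The unstable pair lies outside the support of $D$, so the argument also applies if the displaced electron is held in place. ∎

**Theorem 2(c).** Take the hop along the first axis, and let $x=a-i$. Both $f_a$ and $f_a'$ equal
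$$
\pm\frac{3x_1^2-|x|^2}{|x|^5}+O(|x|^{-4}+L^{-3}),
$$
with the same sign. Hence $y_a\ge\frac12|x|^{-3}$ whenever $x_1^2\ge\frac23|x|^2$ and $C\le|x|\le\sqrt L$.

Summing over these anchors gives $Y_1\ge c\ln L$. Lemma 3, with $k$ a small multiple of $e^{-\beta}\ln L$, completes the proof. ∎
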